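\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\HZ}{\mathcal{H}_{\Z}}
\newcommand{\Hp}{\mathcal{H}_{\Z_{\ge 1}}}
\newcommand{\Hn}{\mathcal{H}_{\Z_{\le 0}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wb}{\overline{\mathcal{W}}{}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\dep}{\operatorname{dep}}
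\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\allowdisplaybreaks

\begin{document}

\title[The Riemann-type duality at arbitrary arguments]{The Riemann-type duality of shuffle Hopf algebras at arbitrary arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Xiang and Zhang showed that the reflection $\vec s\mapsto 1-\vec s$ identifies the shuffle Hopf algebra of multiple zeta values at positive integers with the dual of a differential Hopf algebra at nonpositive integers. We extend this duality to all complex arguments, and in particular to integer arguments of mixed signs. Each of the two Hopf algebras has exactly one extension whose product and coproduct are series with coefficients polynomial in the arguments. We give these extensions in closed form and prove that the reflection puts them in duality, as well as the Hopf algebras attached to them. We then disprove the natural stronger statements. On the integer arguments, no depth-graded differential extension has finite coproducts, is self-dual, or has a termwise antipode, and the extended shuffle product has no compatible depth-graded coproduct.
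\end{abstract}

\subjclass[2020]{11M32, 16T05, 16T30, 12H05, 05A19}
\keywords{multiple zeta function, shuffle product, Hopf algebra, duality, derivation, Chen fraction, formal residue}

\maketitle
\tableofcontents

\section{Introduction}
This paper extends the Riemann-type duality between two shuffle Hopf algebras of multiple zeta values from integer arguments of constant sign to all complex arguments, and shows that the natural sharper forms of this extension are false.

\subsection{Multiple zeta functions and their shuffle algebras}
The multiple zeta function
\begin{equation}\label{eq:zeta}
\zeta(s_1,\ldots,s_k)=\sum_{n_1>\cdots>n_k>0}\frac1{n_1^{s_1}\cdots n_k^{s_k}}
=\sum_{x_1,\ldots,x_k\ge1}\ \prod_{i=1}^k(x_i+\cdots+x_k)^{-s_i}
\end{equation}
converges absolutely when $\Re(s_1+\cdots+s_j)>j$ for all $j$, and has a meromorphic continuation to $\C^k$ \cite{AET,Zh}. When $k=1$, Riemann's functional equation connects the arguments $s$ and $1-s$ throughout the complex plane.

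For a set $Y\subseteq\C$, let $\calh_Y$ be the vector space whose basis consists of the {\bf symbols} $[\vec s]$ with $\vec s\in Y^k$, $k\ge0$. The {\bf index} $\vec s$ has {\bf depth} $\dep\vec s=k$ and {\bf weight} $|\vec s|=s_1+\cdots+s_k$. We put $\one=[\emptyset]$ and $1-\vec s=(1-s_1,\ldots,1-s_k)$, and define
\[
J(\one)=0,\qquad J[s_1,s_2,\ldots,s_k]=[s_1-1,s_2,\ldots,s_k].
\]
The shuffle product of multiple zeta values is a product on $\Hp$. Guo, Hu, Xiang and Zhang made this algebra into a Hopf algebra \cite{GHXZ1}. They also extended the product to an associative product $\sh$ on $\HZ$ for which $J$ is a derivation \cite{GHXZ2}. Earlier, Ebrahimi-Fard, Manchon and Singer \cite{EMS} had studied a shuffle product at integer arguments and obtained a commutative Hopf algebra at the nonpositive ones.

\subsection{The duality beyond arguments of constant sign}

\subsubsection{The known duality}
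Guo, Xiang and Zhang \cite{GXZ} equipped the subalgebra $\Hn$ of $(\HZ,\sh)$ with a coproduct. Their main result \cite[Theorem~3.5]{GXZ} is that the {\bf Riemann-type dual map}
\begin{equation}\label{eq:phi}
\varphi:[\vec s]\longmapsto[1-\vec s]^*
\end{equation}
is an isomorphism of differential Hopf algebras from $\Hp$ to the graded dual $\Hn^*$. The subsequent papers \cite{GXZ2,GXZ3} develop the theory of $\Hp$ further. To our knowledge, the duality has remained confined to these two sets of indices. They occupy two of the $2^k$ orthants of $\Z^k$, although Eq.~\eqref{eq:phi} makes sense on all of $\C^k$.

\subsubsection{Extension to all complex arguments}
Our first goal is to remove this restriction. We construct two structures $\B^+$ and $\B^-$ on the symbols with arbitrary complex entries. In depth two their products are
\begin{align*}
[s]\cdot_-[t]&=\sum_{n\ge0}\binom{s+n-1}{n}[s+n,t-n],&
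[s]\cdot_+[t]&=[s]\cdot_-[t]+[t]\cdot_-[s].
\end{align*}
The second formula is Euler's decomposition formula without its upper limits of summation. Products and coproducts are infinite series, but every bialgebra axiom holds coefficient by coefficient as an identity between finite sums. We call such a structure a formal differential bialgebra (Definition~\ref{d:formal}).

Theorem~\ref{t:main} says that $\B^+$ and $\B^-$ are the only extensions of $\Hp$ and $\Hn$ whose coefficients are polynomial in the arguments, and that $\varphi$ identifies each with the dual of the other. Moreover, $\varphi$ extends to an isomorphism of complete differential Hopf algebras. The theorem of \cite{GXZ} is recovered, with a new proof, as the bottom row of the diagram
\[
\begin{CD}
\B^+ @>{\varphi}>{\cong}> (\B^-)^*\\
@V{\pi}VV @VV{\text{restriction}}V\\
\Hp @>{\varphi}>{\cong}> \Hn^*
\end{CD}
\]
Here $\pi$ deletes every symbol that has an entry outside $\Z_{\ge1}$.

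\subsubsection{Limits of the duality}
One would like more: a single differential Hopf algebra on $\HZ$ that is self-dual under $\varphi$, ideally with the extended shuffle product as its multiplication. Our second goal is to show that each part of this wish fails on its own. By Theorem~\ref{t:no}, a formal differential bialgebra on the integer symbols that extends $\Hp$ or $\Hn$ must have infinite coproducts, cannot be self-dual, and cannot have an antipode that is computed termwise in the symbols. Furthermore, the extended shuffle product is not the product of any formal bialgebra. No polynomiality is assumed in these statements. They account for the infinite series, the two products and the completion in Theorem~\ref{t:main}.

\subsubsection{Methods and related work}
We represent a symbol by the summand on the right of Eq.~\eqref{eq:zeta}. This is the Chen fraction of \cite{GX2,GHXZ1,GHXZ2}, and the use of its partial derivatives comes from \cite{GHXZ1}. We expand it in the region $x_1\gg\cdots\gg x_k$ and observe that $\varphi$ is then given by a residue pairing. This connects $\varphi$ with the classical duality between shuffle and concatenation of words \cite[Chapter~1]{Re}. For integer exponents, the residue computation is a case of Jacobi's change of variables formula (see \cite{Xin}).

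At positive integers, our closed formula for the product of $\B^+$ reduces to that of Guo and Xie \cite{GX1}. Binomial product formulas like that of $\B^-$ occur for desingularized multiple zeta functions in the work of Komiyama \cite{Ko}. Komiyama and Shinohara \cite{KS} proved shuffle relations at complex arguments by an infinite partial fraction decomposition. Their expansion has correction terms with gamma factors and differs from both of our products. As in \cite{GXZ}, the duality here is algebraic; we do not obtain an analytic functional equation for $\zeta(\vec s)$.

\subsection{Outline of the paper}
Section~\ref{s:hopf} recalls the known structures, defines formal differential bialgebras, and constructs $\B^\pm$ (Theorem~\ref{t:bialg}) and their Hopf completions (Proposition~\ref{p:complete}). Section~\ref{s:dual} states and proves the duality (Theorem~\ref{t:main}), with closed formulas for all the operations. Section~\ref{s:no} proves the obstructions (Theorem~\ref{t:no}).

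\section{Differential Hopf algebras at arbitrary arguments}\label{s:hopf}
In this section we first recall the structures to be extended and say what an extension is. We then construct two extensions and complete them to Hopf algebras.

Throughout, the pair $(X,\kk)$ is $(\Z,\Q)$ or $(\C,\C)$. Indices have entries in $X$, and vector spaces are over $\kk$. We set $\binom an=0$ for $n<0$. Let $\ul k=\{1,\ldots,k\}$. For $I\subseteq\ul k$ and $\vec r\in X^k$, let $\vec r_I$ be the subsequence of $\vec r$ in the positions $I$. When $|I|=\dep\vec s$ and $|I^c|=\dep\vec t$, we write $\vec s*_I\vec t$ for the index $\vec r$ with $\vec r_I=\vec s$ and $\vec r_{I^c}=\vec t$. Finally, put
\[
C_k=\{\nu\in\Z^k\mid \nu_1+\cdots+\nu_j\ge0\text{ for all }j,\ |\nu|=0\},
\]
and write $\vec r\preceq\vec w$ if $\vec w-\vec r\in C_k$. This is a partial order on $X^k$ whose intervals are finite.

\subsection{The Hopf algebras at arguments of constant sign}
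Identify a symbol $[\vec s]\in\Hp$ with the word $\mathsf a^{s_1-1}\mathsf b\cdots\mathsf a^{s_k-1}\mathsf b$. The shuffle product of words in $\mathsf a,\mathsf b$ then gives the product $\sh_{\ge1}$ on $\Hp$. The operator $J_{\ge1}$ deletes an initial letter $\mathsf a$ and kills the words that have none. Let $L[\vec s]=[0,\vec s]$, and define
\begin{equation}\label{eq:partial}
\partial_i[s_1,\ldots,s_k]=\sum_{j=1}^is_j[s_1,\ldots,s_j+1,\ldots,s_k]\qquad(1\le i\le k),
\end{equation}
with $\partial_i[s_1,\ldots,s_k]=0$ for the other integers $i$. Put
\[
D_i([\vec s]\ot[\vec t])=\partial_i[\vec s]\ot[\vec t]+[\vec s]\ot\partial_{i-\dep\vec s}[\vec t],
\]
and let $1_k=(1,\ldots,1)\in\Z^k$. We use the following characterizations.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item\label{i:k1} \cite{GHXZ2} Exactly one depth-graded associative product $\sh$ on $\HZ$ with unit $\one$ has $J$ as a derivation and satisfies $[0]\sh[\vec s]=[0,\vec s]$ for all $\vec s$ and $[\vec s]\sh[0]=[0,\vec s]$ for $s_1>0$. It is called the {\bf extended shuffle product}. The subspace $\Hn$ is a subalgebra.
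\item\label{i:k2} \cite{GXZ} Exactly one linear map $\Delta_{\le0}:\Hn\to\Hn\ot\Hn$ sends $\one$ to $\one\ot\one$ and has both $J$ and $L$ as coderivations.
\item\label{i:k3} \cite{GHXZ1} Exactly one linear map $\Delta_{\ge1}:\Hp\to\Hp\ot\Hp$ satisfies
\[
\Delta_{\ge1}[1_k]=\sum_{j=0}^k[1_j]\ot[1_{k-j}]\quad(k\ge0),\qquad \Delta_{\ge1}\partial_i=D_i\Delta_{\ge1}\quad(i\ge1).
\]
\end{enumerate}
\end{theorem}

Here $A$ is a {\bf coderivation} of $\Delta$ if $\Delta A=(A\ot\id+\id\ot A)\Delta$. A {\bf differential Hopf algebra} is a Hopf algebra with an operator that is a derivation and a coderivation and commutes with the antipode. The two differential Hopf algebras of \cite{GXZ} are $(\Hp,\sh_{\ge1},\Delta_{\ge1},J_{\ge1})$ and $(\Hn,\sh,\Delta_{\le0},J)$.

\subsection{Formal differential bialgebras}
Consider operations given by possibly infinite formal sums
\begin{equation}\label{eq:ops}
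[\vec s]\cdot[\vec t]=\sum_{\vec w}m_{\vec s,\vec t}^{\vec w}\,[\vec w],\qquad
\Delta[\vec w]=\sum_{\vec s,\vec t}d_{\vec w}^{\vec s,\vec t}\,[\vec s]\ot[\vec t].
\end{equation}
Since $J$ permutes the symbols of positive depth, it acts termwise on such sums.

\begin{defn}\label{d:formal}
The operations \eqref{eq:ops} form a {\bf formal bialgebra on $X$} if their {\bf structure constants} $m,d\in\kk$ satisfy the following conditions.
\begin{enumerate}
\item They vanish unless $\dep\vec w=\dep\vec s+\dep\vec t$, and
\[
m_{\emptyset,\vec s}^{\vec w}=m_{\vec s,\emptyset}^{\vec w}=d_{\vec w}^{\emptyset,\vec s}=d_{\vec w}^{\vec s,\emptyset}=\delta_{\vec s,\vec w}.
\]
\item Each sum below has only finitely many nonzero terms, and
\begin{gather}
\sum_{\vec r}m_{\vec s,\vec t}^{\vec r}m_{\vec r,\vec u}^{\vec w}=\sum_{\vec r}m_{\vec t,\vec u}^{\vec r}m_{\vec s,\vec r}^{\vec w},\qquad
\sum_{\vec r}d_{\vec w}^{\vec r,\vec u}d_{\vec r}^{\vec s,\vec t}=\sum_{\vec r}d_{\vec w}^{\vec s,\vec r}d_{\vec r}^{\vec t,\vec u},\label{eq:assoc}\\
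\sum_{\vec w}m_{\vec s,\vec t}^{\vec w}\,d_{\vec w}^{\vec u,\vec v}
=\sum_{\vec a,\vec b,\vec c,\vec e}d_{\vec s}^{\vec a,\vec b}\,d_{\vec t}^{\vec c,\vec e}\,m_{\vec a,\vec c}^{\vec u}\,m_{\vec b,\vec e}^{\vec v}.\label{eq:compat}
\end{gather}
\end{enumerate}
It is a {\bf formal differential bialgebra} if $J$ is a derivation and a coderivation. It {\bf extends} $\Hp$ (resp.\ $\Hn$) if the structure constants whose three indices have all entries in $\Z_{\ge1}$ (resp.\ $\Z_{\le0}$) are those of $\Hp$ (resp.\ $\Hn$).
\end{defn}

Eqs.~\eqref{eq:assoc} and \eqref{eq:compat} express associativity, coassociativity and the multiplicativity of $\Delta$. Thus every depth-graded bialgebra structure on $\calh_X$ with unit $\one$ is a formal bialgebra. By the first condition, the symbols of depth one are primitive.

The axioms are preserved by transposition. So a formal differential bialgebra $B$ has a dual $B^*$ on the symbols $[\vec s]^*$, with $J^*[s_1,s_2,\ldots]^*=[s_1+1,s_2,\ldots]^*$. We have $\varphi J=J^*\varphi$. Pulling $B^*$ back along $\varphi$ therefore gives a formal differential bialgebra $B^\vee$ on $X$, the {\bf reflection} of $B$, with structure constants
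\begin{equation}\label{eq:vee}
(m^\vee)_{\vec s,\vec t}^{\vec w}=d_{1-\vec w}^{1-\vec s,1-\vec t},\qquad
(d^\vee)_{\vec w}^{\vec s,\vec t}=m_{1-\vec s,1-\vec t}^{1-\vec w}.
\end{equation}
To say that $\varphi:A\to B^*$ is an isomorphism is to say that $A=B^\vee$.

The next definition describes formulas of the same shape as Euler's: the entries are interleaved and shifted, with polynomial coefficients.

\begin{defn}\label{d:poly}
A formal bialgebra is of {\bf polynomial type} if there are polynomials $P_{I,\nu}$ and $Q_{I,\nu}$ in $k$ variables, for $k\ge0$, $I\subseteq\ul k$ and $\nu\in C_k$, such that
\begin{align*}
[\vec s]\cdot[\vec t]&=\sum_{|I|=\dep\vec s}\ \sum_{\nu\in C_k}P_{I,\nu}(\vec s*_I\vec t)\,[(\vec s*_I\vec t)+\nu],&&k=\dep\vec s+\dep\vec t,\\
\Delta[\vec w]&=\sum_{I}\sum_{\nu\in C_k}Q_{I,\nu}(\vec w)\,[(\vec w+\nu)_I]\ot[(\vec w+\nu)_{I^c}],&&k=\dep\vec w.
\end{align*}
\end{defn}

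Reflection preserves this property. Indeed, one can take $P^\vee_{I,\nu}(\vec r)=Q_{I,\nu}(1-\vec r-\nu)$ and $Q^\vee_{I,\nu}(\vec w)=P_{I,\nu}(1-\vec w-\nu)$.

\subsection{Chen series and transition coefficients}
Let $\Wb_k$ be the space of all formal sums of the monomials $x^{-\vec a}=x_1^{-a_1}\cdots x_k^{-a_k}$, $\vec a\in X^k$, and let $\W_k$ be the subspace of finite sums. Call a subset of $X^k$ {\bf bounded below} if it lies in a finite union of sets $\vec a+C_k$. Let $\LL_k\subseteq\Wb_k$ consist of the sums whose support is bounded below.

The sums supported in $C_k$ form the ring $R_k=\kk[[x_2/x_1,\ldots,x_k/x_{k-1}]]$. Its maximal ideal $\mathfrak m$ contains $x_j/x_i$ for $i<j$. Hence $\LL_k=\sum_{\vec a}x^{-\vec a}R_k$ is a commutative ring.

For a set partition $\Pi$ of $\ul k$, let $u_i^\Pi$ be the sum of the $x_j$ with $j\ge i$ and $j$ in the block of $i$. Then $u_i^\Pi\in x_i(1+\mathfrak m)$, so the binomial series defines the {\bf Chen series}
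\begin{equation}\label{eq:chen}
[\vec r]_\Pi=\prod_{i=1}^k(u_i^\Pi)^{-r_i}\in x^{-\vec r}(1+\mathfrak m),\qquad \vec r\in X^k.
\end{equation}
We denote the partition with one block by $\bullet$, and the partition $\{I,I^c\}$ by $I$. Empty blocks are ignored. From now on we identify $[\vec s]$ with $[\vec s]_\bullet$, which is the summand in Eq.~\eqref{eq:zeta}. Then $J$ is the multiplication by $x_1+\cdots+x_k$, and
\[
[\vec s*_I\vec t]_I=[\vec s](x_I)\,[\vec t](x_{I^c}).
\]

\begin{lemma}\label{l:T}
Fix $\Pi$. Every element of $\LL_k$ has a unique expansion $\sum c_{\vec r}[\vec r]_\Pi$ in which the support of $c$ is bounded below. Let $T_{\Pi,\Pi'}(\vec r,\vec w)$ be the coefficient of $[\vec w]_{\Pi'}$ in $[\vec r]_\Pi$.
\begin{enumerate}
\item\label{i:T1} $T_{\Pi,\Pi'}(\vec r,\vec w)$ vanishes unless $\vec r\preceq\vec w$, and equals $1$ if $\vec r=\vec w$.
\item\label{i:T2} $T_{\Pi,\Pi''}(\vec r,\vec w)=\sum_{\vec z}T_{\Pi,\Pi'}(\vec r,\vec z)\,T_{\Pi',\Pi''}(\vec z,\vec w)$, with finitely many nonzero terms.
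\item\label{i:T3} If $\Pi$ and $\Pi'$ refine $\{I,I^c\}$, then
\[
T_{\Pi,\Pi'}(\vec r,\vec w)=T_{\Pi|I,\Pi'|I}(\vec r_I,\vec w_I)\,T_{\Pi|I^c,\Pi'|I^c}(\vec r_{I^c},\vec w_{I^c}),
\]
where $I$ and $I^c$ are renumbered increasingly.
\end{enumerate}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:chen}, the linear system for the $c_{\vec r}$ is unitriangular for $\preceq$. In a set that is bounded below, each index has finitely many predecessors. This gives existence, uniqueness and \eqref{i:T1}. Substituting one expansion into another gives \eqref{i:T2}, where only the finitely many $\vec z$ with $\vec r\preceq\vec z\preceq\vec w$ contribute. For \eqref{i:T3}, multiply the expansion in the variables $x_I$ by that in the variables $x_{I^c}$. The support of the result is bounded below, because $\nu_I\in C_{|I|}$ and $\nu_{I^c}\in C_{|I^c|}$ imply $\nu\in C_k$.
\end{proof}

\subsection{The formal differential bialgebras $\B^+$ and $\B^-$}
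Let $\cals^+_k$ be the set of all subsets of $\ul k$, and let $\cals^-_k=\{\ul p\mid0\le p\le k\}$ be the set of initial intervals.

\begin{defn}\label{d:B}
The structure $\B^\pm$ has the product $\cdot_\pm$ and the coproduct $\Delta_\pm$ given by
\begin{equation}\label{eq:B}
m_{\vec s,\vec t}^{\vec w}=\sum_{I\in\cals_k^\pm,\ |I|=p}T_{I,\bullet}(\vec s*_I\vec t,\vec w),\qquad
d_{\vec w}^{\vec s,\vec t}=\sum_{I\in\cals_k^\mp,\ |I|=p}T_{\bullet,I}(\vec w,\vec s*_I\vec t),
\end{equation}
where $\vec s\in X^p$, $\vec t\in X^{k-p}$ and $\vec w\in X^k$.
\end{defn}

\begin{theorem}\label{t:bialg}
Both $\B^+$ and $\B^-$ are formal differential bialgebras on $X$.
\end{theorem}

\begin{proof}
If $\vec s$ or $\vec t$ is empty, each sum in Eq.~\eqref{eq:B} has one term, and its partition is $\bullet$. This gives the first condition of Definition~\ref{d:formal}.

Now substitute Eq.~\eqref{eq:B} into Eqs.~\eqref{eq:assoc} and \eqref{eq:compat}. There are finitely many choices of subsets. For each choice, Lemma~\ref{l:T}\eqref{i:T3} turns the sum over the indices into a sum as in Lemma~\ref{l:T}\eqref{i:T2}, as we now describe. In particular, all the sums are finite.

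On either side of the associativity law, a choice of subsets is a decomposition $\Pi=(I_1,I_2,I_3)$ of $\ul k$ into parts of sizes $\dep\vec s,\dep\vec t,\dep\vec u$. All such decompositions occur for $\B^+$, and only the one into consecutive intervals occurs for $\B^-$. By Lemma~\ref{l:T}, with intermediate partition $\{I_1\cup I_2,I_3\}$ on the left and $\{I_1,I_2\cup I_3\}$ on the right, $\Pi$ contributes $T_{\Pi,\bullet}(\vec z,\vec w)$ to both sides. Here $\vec z$ restricts to $\vec s,\vec t,\vec u$ on $I_1,I_2,I_3$. Coassociativity follows in the same way, with $T_{\bullet,\Pi}(\vec w,\vec z)$ and the two signs exchanged.

The left-hand side of Eq.~\eqref{eq:compat} equals
\[
\sum_{I,K}T_{I,K}(\vec s*_I\vec t,\ \vec u*_K\vec v),\qquad I\in\cals_k^\pm,\ |I|=\dep\vec s,\quad K\in\cals_k^\mp,\ |K|=\dep\vec u.
\]
Expand $T_{I,K}$ by Lemma~\ref{l:T}\eqref{i:T2} through the partition into the four sets $I\cap K$, $I\cap K^c$, $I^c\cap K$, $I^c\cap K^c$. Call the restrictions of the intermediate index to these sets $\vec a,\vec b,\vec c,\vec e$. By Lemma~\ref{l:T}\eqref{i:T3}, we get the part of the right-hand side of Eq.~\eqref{eq:compat} in which the two coproducts use the traces of $K$ on $I$ and $I^c$, and the two products use the traces of $I$ on $K$ and $K^c$.

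Every choice of four subsets on the right-hand side arises exactly once. Indeed, for $\B^+$ the set $K$ is a fixed initial interval. The set $I$ is determined by its traces on $K$ and $K^c$, which are arbitrary of total size $\dep\vec s$. The traces of $K$ on $I$ and $I^c$ are then the initial intervals of the required sizes. For $\B^-$, exchange the roles of $I$ and $K$. This proves Eq.~\eqref{eq:compat}.

Finally, multiplication by $x_1+\cdots+x_k$ acts as $J$ on $[\vec w]_\bullet$ and as $J\ot\id+\id\ot J$ on $[\vec s](x_I)[\vec t](x_{I^c})$. By the uniqueness of expansions, $J$ is a derivation and a coderivation.
\end{proof}

\subsection{The Hopf completions}
Read the monomial $x^{-\vec a}$ as the word $a_1\cdots a_k$ in the alphabet $X$. The space $\W=\bigoplus_k\W_k$ then has two classical Hopf algebra structures \cite[Chapter~1]{Re}. The first, $\W^+$, has the shuffle product and the deconcatenation coproduct. The second, $\W^-$, has the concatenation product and the coproduct for which the letters are primitive. The pairing for which the words are orthonormal makes the product of each the transpose of the coproduct of the other.

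In our notation, the product of $f\in\W_p$ and $g\in\W_{k-p}$ in $\W^\pm$ is
\[
\sum_{I\in\cals_k^\pm,\ |I|=p}f(x_I)g(x_{I^c}).
\]
The coproduct of $f\in\W_k$ is the sum, over $I\in\cals_k^\mp$, of $f$ regarded as a tensor in the two groups of variables $x_I$ and $x_{I^c}$. In both cases the antipode is
\[
S(f)=(-1)^kf(x_k,\ldots,x_1).
\]

Give $\Wb_k$ the product topology, with $\kk$ discrete. Let $\Wb_p\hat\ot\Wb_q$ be the space of all formal sums of the $x^{-\vec a}\ot x^{-\vec b}$. By a {\bf complete} Hopf algebra we mean a depth-graded Hopf algebra with respect to $\hat\ot$ whose operations are continuous in each depth.

\begin{prop}\label{p:complete}
With $J$ the multiplication by $x_1+\cdots+x_k$, the Hopf algebra $\W^\pm$ is a differential Hopf algebra. It extends to a complete differential Hopf algebra $\Wb^\pm$ on $\bigoplus_k\Wb_k$. The symbols span a dense subspace of $\Wb^\pm$, and their products and coproducts there are the sums of the series of $\B^\pm$.
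\end{prop}

\begin{proof}
The first statement is clear from the formulas above. For each of the operations, a coefficient of the output depends on finitely many coefficients of the input. So the operations extend continuously, and the axioms persist by density. Every monomial is a convergent series of symbols by Lemma~\ref{l:T}, so the symbols span a dense subspace. The last statement is Definition~\ref{d:B}.
\end{proof}

\section{The duality at arbitrary arguments}\label{s:dual}
In this section we state the main theorem. Its proof is reduced to a residue computation, a comparison with the known Hopf algebras, and an interpolation argument.

\subsection{The Riemann-type dual map as an isomorphism}
Let $(\W^\pm)^*=\bigoplus_k\W_k^*$ be the complete differential Hopf algebra dual to $\W^\pm$. We regard $[\vec t]^*$ as the element of $(\W^\pm)^*$ that takes the coefficient of $[\vec t]$ in the expansion in symbols. Call an index {\bf positive} if its entries lie in $\Z_{\ge1}$, and {\bf nonpositive} if they lie in $\Z_{\le0}$. Let $\pi[\vec s]=[\vec s]$ if $\vec s$ is positive, and $\pi[\vec s]=0$ otherwise.

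\begin{theorem}\label{t:main}
Let $X$ be $\Z$ or $\C$.
\begin{enumerate}
\item\label{i:m1} Exactly one formal differential bialgebra of polynomial type on $X$ extends $\Hp$, namely $\B^+$. Exactly one extends $\Hn$, namely $\B^-$. Their structure constants at integer indices are integers.
\item\label{i:m2} The map $\varphi:[\vec s]\mapsto[1-\vec s]^*$, where $\vec s\in X^k$ is arbitrary, gives isomorphisms of formal differential bialgebras
\[
\B^+\longrightarrow(\B^-)^*,\qquad\B^-\longrightarrow(\B^+)^*.
\]
\item\label{i:m3} The map $\varphi$ extends uniquely to continuous isomorphisms of complete differential Hopf algebras
\[
\Wb^+\longrightarrow(\W^-)^*,\qquad\Wb^-\longrightarrow(\W^+)^*.
\]
\item\label{i:m4} The inclusion of $\Hn$ in $\B^-$ and the projection $\pi$ from $\B^+$ onto $\Hp$ preserve products, coproducts and derivations. The map $\Hp\to\Hn^*$ induced by $\varphi$ is an isomorphism of differential Hopf algebras.
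\end{enumerate}
\end{theorem}

The last sentence is the main theorem of \cite{GXZ}, which our proof does not use.

\begin{proof}
Items \eqref{i:m2} and \eqref{i:m3} are proved in Corollary~\ref{c:dual}, and Item~\eqref{i:m4} in Proposition~\ref{p:trunc}. By Item~\eqref{i:m4}, $\B^+$ extends $\Hp$ and $\B^-$ extends $\Hn$. Proposition~\ref{p:closed} shows that both are of polynomial type, with integer constants at integer indices. Uniqueness follows from Proposition~\ref{p:unique}.
\end{proof}

\subsection{The residue pairing}
For $f,g\in\LL_k$, or for $f\in\Wb_k$ and $g\in\W_k$, define
\[
\langle f,g\rangle=\text{the coefficient of }(x_1\cdots x_k)^{-1}\text{ in }fg,
\]
where $fg$ is the ordinary product of series in the same variables.

\begin{lemma}\label{l:res}
For every partition $\Pi$, we have $\langle[\vec r]_\Pi,[1-\vec w]_\Pi\rangle=\delta_{\vec r,\vec w}$. Consequently, the coefficient of $[\vec w]_\Pi$ in $f\in\LL_k$ is $\langle f,[1-\vec w]_\Pi\rangle$.
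\end{lemma}

\begin{proof}
The product of the two series is $[\vec r+(1-\vec w)]_\Pi$, which factors over the blocks of $\Pi$. So it suffices to show that the coefficient of $(x_1\cdots x_k)^{-1}$ in $[\vec s]_\bullet$ is $\delta_{\vec s,1_k}$. This is clear for $k\le1$. For $k\ge2$,
\[
[\vec s]=\sum_{n\ge0}\binom{-s_1}{n}x_1^{-s_1-n}\,[s_2-n,s_3,\ldots,s_k](x_2,\ldots,x_k).
\]
The power $x_1^{-1}$ occurs only if $s_1=1-n$, and then the binomial coefficient is $\binom{n-1}{n}=\delta_{n,0}$. The first claim follows by induction.

The number $\langle f,[1-\vec w]_\Pi\rangle$ depends only on the coefficients of the $x^{-\vec a}$ in $f$ with $\vec a\preceq\vec w$. Only finitely many terms of the expansion of $f$ in the $[\vec r]_\Pi$ affect them. So the pairing can be computed termwise, which gives the second claim.
\end{proof}

\begin{prop}\label{p:reflect}
For all partitions $\Pi,\Pi'$ of $\ul k$ and all $\vec r,\vec w\in X^k$,
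\[
T_{\Pi,\Pi'}(\vec r,\vec w)=T_{\Pi',\Pi}(1-\vec w,1-\vec r).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:res} and the symmetry of the pairing, both sides are equal to $\langle[\vec r]_\Pi,[1-\vec w]_{\Pi'}\rangle$.
\end{proof}

\begin{coro}\label{c:dual}
Items \eqref{i:m2} and \eqref{i:m3} of Theorem~\ref{t:main} hold.
\end{coro}

\begin{proof}
Applying Proposition~\ref{p:reflect} to each term of Eq.~\eqref{eq:B} and comparing with Eq.~\eqref{eq:vee}, we find $\B^\pm=(\B^\mp)^\vee$. This is Item~\eqref{i:m2}.

The map $f\mapsto\langle f,\cdot\,\rangle$ is a topological isomorphism from $\Wb_k$ to $\W_k^*$. It sends the word $\vec a$ to the functional dual to the word $1-\vec a$. As $a\mapsto1-a$ permutes the alphabet, the duality of $\W^+$ and $\W^-$ shows that this map is an isomorphism of complete Hopf algebras $\Wb^\pm\to(\W^\mp)^*$. It respects the derivations because $\langle Jf,g\rangle=\langle f,Jg\rangle$. By Lemma~\ref{l:res}, it sends $[\vec s]$ to $[1-\vec s]^*$. It is the only continuous map doing so, since the symbols span a dense subspace.
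\end{proof}

\subsection{Truncation to arguments of constant sign}

\begin{prop}\label{p:trunc}
Item \eqref{i:m4} of Theorem~\ref{t:main} holds.
\end{prop}

\begin{proof}
{\bf Step 1: the inclusion.} For each $\Pi$, the $u_i^\Pi$ form a system of linear coordinates. So the $[\vec r]_\Pi$ with $\vec r$ nonpositive form a basis of $\kk[x_1,\ldots,x_k]$. Hence the operations of $\B^-$ send nonpositive symbols to finite sums involving only nonpositive symbols.

We have $[0]\cdot_-v=L(v)$. Thus both $\cdot_-$ and $\sh$ satisfy
\[
\one\cdot v=v,\qquad L(u)\cdot v=L(u\cdot v),\qquad J(u)\cdot v=J(u\cdot v)-u\cdot J(v)
\]
on $\Hn$. Every nonpositive symbol is obtained from $\one$ by applying $L$ and $J$, so the two products agree there. Since $[0]$ is primitive, $L$ is a coderivation of $\Delta_-$. So is $J$, and Theorem~\ref{t:known}\eqref{i:k2} gives $\Delta_-=\Delta_{\le0}$ on $\Hn$.

\smallskip\noindent
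{\bf Step 2: the induced operations.} By Step 1 and the equality $\B^+=(\B^-)^\vee$, a constant $m_{\vec s,\vec t}^{\vec w}$ of $\B^+$ with $\vec w$ positive vanishes unless $\vec s$ and $\vec t$ are positive. Likewise, a constant $d_{\vec w}^{\vec s,\vec t}$ with $\vec s,\vec t$ positive vanishes unless $\vec w$ is positive. Hence $\pi$ carries the operations of $\B^+$ to a product $\diamond$ and a coproduct $\Delta'$ on $\Hp$. These are finite sums, as the operations preserve the weight. Under $\varphi$ they are the transposes of $\Delta_{\le0}$ and $\sh$. Also $\pi J=J_{\ge1}\pi$, and $J_{\ge1}$ is the transpose of $J|_{\Hn}$. It remains to identify $\diamond$ and $\Delta'$.

\smallskip\noindent
{\bf Step 3: the product.} The transposes of $J$ and $L$ on $\Hn$ are the deletions of an initial $\mathsf a$ and of an initial $\mathsf b$ on $\Hp$. Since $J$ and $L$ are coderivations, both deletions are derivations of $\diamond$. A combination of nonempty words is determined by its images under the two deletions. Therefore
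\[
\mathsf cu\diamond\mathsf dv=\mathsf c(u\diamond\mathsf dv)+\mathsf d(\mathsf cu\diamond v)
\]
for words $\mathsf cu,\mathsf dv$ in $\Hp$ with $\mathsf c,\mathsf d\in\{\mathsf a,\mathsf b\}$. This is the recursion defining $\sh_{\ge1}$.

\smallskip\noindent
{\bf Step 4: the coproduct.} On Chen series, the operator $\partial_i$ of Eq.~\eqref{eq:partial} is $-\partial/\partial x_i$. The coproduct $\Delta_+$ splits the variables into an initial and a final group, so $\Delta_+\partial_i=D_i\Delta_+$. If $\vec s$ is not positive but becomes positive when $s_j$ is increased by one, then $s_j=0$, and that term of Eq.~\eqref{eq:partial} vanishes. Thus $\pi\partial_i=\partial_i\pi$, and so $\Delta'\partial_i=D_i\Delta'$.

By depth and weight, only the tensors $[1_j]\ot[1_{k-j}]$ can occur in $\Delta'[1_k]$. Their coefficients are $T_{\bullet,\ul j}(1_k,1_k)=1$. Hence $\Delta'=\Delta_{\ge1}$ by Theorem~\ref{t:known}\eqref{i:k3}.

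Thus $\varphi:\Hp\to\Hn^*$ is an isomorphism of bialgebras that respects the derivations. Like every bialgebra isomorphism between Hopf algebras, it respects the antipodes.
\end{proof}

\subsection{Closed formulas and uniqueness}
Given $I\subseteq\ul k$, cut $\ul k$ into {\bf runs}, that is, maximal intervals contained in $I$ or in $I^c$. For $\nu\in C_k$, put
\[
n_i(I,\nu)=\begin{cases}\nu_1+\cdots+\nu_i,&\text{if $i$ is the first element of a run},\\ \nu_i,&\text{otherwise}.\end{cases}
\]

\begin{prop}\label{p:closed}
For $\vec w\in X^k$ and $\nu\in C_k$,
\[
T_{\bullet,I}(\vec w,\vec w+\nu)=\prod_{i=1}^k\binom{-w_i}{n_i(I,\nu)},\qquad
T_{I,\bullet}(\vec w-\nu,\vec w)=\prod_{i=1}^k\binom{w_i-1}{n_i(I,\nu)}.
\]
In particular, $\B^\pm$ is of polynomial type, and its constants at integer indices are integers.
\end{prop}

\begin{proof}
If $i$ is in the last run, then $u_i^\bullet=u_i^I$. Otherwise $u_i^\bullet=u_i^I+u_{i'}^I$, where $i'$ is the first element of the next run, and $u_{i'}^I/u_i^I\in\mathfrak m$. With $\epsilon_i$ the unit vectors, the binomial series gives
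\[
[\vec w]_\bullet=\sum_{\vec n}\prod_{i=1}^k\binom{-w_i}{n_i}\,[\vec w+\nu]_I,\qquad \nu=\sum_in_i(\epsilon_i-\epsilon_{i'}).
\]
Here $\vec n$ ranges over the elements of $\Z_{\ge0}^k$ that vanish on the last run. The relation between $\vec n$ and $\nu$ says that $\nu_1+\cdots+\nu_j$ is the sum of the $n_i$ with $i\le j$ in the run of $j$. Equivalently, $n_i=n_i(I,\nu)$ for all $i$.

Conversely, let $\nu\in C_k$. If all the $n_i(I,\nu)$ are nonnegative, then those in the last run vanish, since their sum is $|\nu|=0$. So $\nu$ occurs exactly once. If one of them is negative, then $\nu$ does not occur and the stated product is zero. This proves the first formula. The second follows by Proposition~\ref{p:reflect}.
\end{proof}

For example, $\Delta_+[s,t]=\one\ot[s,t]+[s,t]\ot\one+\sum_{n\ge0}\binom{-s}{n}[s+n]\ot[t-n]$. For $\vec s\in X^p$ and $\vec t\in X^q$ with $q\ge1$, we get
\begin{equation}\label{eq:minus}
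[\vec s]\cdot_-[\vec t]=\sum_{\vec n\in\Z_{\ge0}^p}\ \prod_{i=1}^p\binom{s_i+n_i-1}{n_i}\,[\vec s+\vec n,\ t_1-|\vec n|,\ t_2,\ldots,t_q].
\end{equation}

\begin{prop}\label{p:unique}
A formal differential bialgebra of polynomial type is determined by its structure constants at positive indices. It is also determined by those at nonpositive indices.
\end{prop}

\begin{proof}
Reflection exchanges products with coproducts, and positive with nonpositive indices. So it suffices to recover the polynomials $P_{I,\nu}$ in both cases.

Fix $I$ and $\nu$, and let $M=\sum_i|\nu_i|$. Take $\vec r\in\Z^k$ with $r_{i+1}-r_i>M$ for all $i<k$. Require also $r_1>M$ in the positive case, and $r_k<-M$ in the nonpositive case. Then $\vec s=\vec r_I$, $\vec t=\vec r_{I^c}$ and $\vec w=\vec r+\nu$ are all positive, respectively all nonpositive.

If $I'\ne I$ has the same size as $I$, then $\vec r\,'=\vec s*_{I'}\vec t$ is a rearrangement of $\vec r$ different from $\vec r$. At the first position $j$ where they differ, $r_j'>r_j+M$. So the $j$-th partial sum of $\vec w-\vec r\,'$ is negative, and $I'$ does not contribute to the coefficient of $[\vec w]$. Hence $m_{\vec s,\vec t}^{\vec w}=P_{I,\nu}(\vec r)$. These $\vec r$ are Zariski dense in $\kk^k$, so they determine $P_{I,\nu}$.
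\end{proof}

\begin{remark}
Uniqueness needs some hypothesis. Rescaling all the symbols $[s,1,0]$, $s\in X$, by $2$ commutes with $J$ and turns $\B^-$ into a different extension of $\Hn$.
\end{remark}

\subsection{A product formula for multiple zeta functions}
The product of $\B^-$ is forced by its values at nonpositive integers, where the series \eqref{eq:zeta} diverges. It nevertheless gives an identity between convergent series.

\begin{prop}
Let $\vec s\in\C^p$ and $\vec t\in\C^q$, with $p,q\ge1$, lie in the region of absolute convergence, and assume that $\Re s_i>0$ for all $i$. Then
\[
\zeta(\vec s)\zeta(\vec t)=\sum_{\vec n\in\Z_{\ge0}^p}\ \prod_{i=1}^p\binom{s_i+n_i-1}{n_i}\,\zeta(\vec s+\vec n,\ t_1-|\vec n|,\ t_2,\ldots,t_q),
\]
and the series converges absolutely.
\end{prop}

\begin{proof}
For positive integers $x_1,\ldots,x_{p+q}$, put $v_i=x_i+\cdots+x_{p+q}$. Eq.~\eqref{eq:minus} is obtained by expanding $(v_i-v_{p+1})^{-s_i}$, $i\le p$, in powers of $v_{p+1}/v_i<1$, so it holds numerically. Sum it over the $x_i$. By Stirling's formula, $\big|\binom{s+n-1}{n}\big|\le c_s\binom{\Re s+n-1}{n}$ when $\Re s>0$, with $c_s$ independent of $n$. So the sum of the absolute values of all terms is at most a constant times $\zeta(\Re\vec s)\zeta(\Re\vec t)$, and the summations can be exchanged.
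\end{proof}

The product of $\B^+$ does not have this property: the series for $[s]\cdot_+[t]$ sums to $2\zeta(s)\zeta(t)$ when $\Re s,\Re t>1$. The usual shuffle relation is obtained after applying $\pi$.

\section{Obstructions to a stronger duality}\label{s:no}
In this section $X=\Z$, and $\kk$ may be any field of characteristic zero. We consider arbitrary extensions, not only those of polynomial type.

\subsection{The obstruction theorem}
A {\bf formal antipode} of a formal bialgebra is a depth-preserving family of formal sums $S[\vec s]=\sum S_{\vec s}^{\vec u}[\vec u]$ such that, for all $\vec w$ and $\vec r$,
\begin{equation}\label{eq:anti}
\sum_{\vec s,\vec t,\vec u}d_{\vec w}^{\vec s,\vec t}\,S_{\vec s}^{\vec u}\,m_{\vec u,\vec t}^{\vec r}=\delta_{\vec w,\emptyset}\,\delta_{\vec r,\emptyset},
\end{equation}
with finitely many nonzero terms.

\begin{theorem}\label{t:no}
Let $B$ be a formal differential bialgebra on $\Z$ that extends $\Hp$ or $\Hn$.
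\begin{enumerate}
\item\label{i:n1} The coproduct of some symbol of depth two is an infinite sum.
\item\label{i:n2} The map $\varphi:B\to B^*$ is not an isomorphism.
\item\label{i:n3} $B$ has no formal antipode.
\end{enumerate}
Moreover, the extended shuffle product $\sh$ is not the product of any formal bialgebra on $\Z$.
\end{theorem}

The four statements are proved in the next four subsections. By Theorem~\ref{t:main}\eqref{i:m4}, $B$ extends $\Hp$ if and only if $B^\vee$ extends $\Hn$. Also, a formal antipode of $B$ transposes to one of $B^\vee$. So for Items \eqref{i:n2} and \eqref{i:n3} we may assume that $B$ extends $\Hn$.

\subsection{Coproducts in depth two}
For $\vec g=(g_1,g_2)\in\Z^2$ and $w\in\Z$, define the possibly doubly infinite series
\[
K_{\vec g,w}=\sum_{a+b=w}d_{\vec g}^{a,b}\,x^{-a}y^{-b}.
\]
Since $J$ is a coderivation,
\begin{equation}\label{eq:K}
(x+y)K_{(g_1,g_2),w}=K_{(g_1-1,g_2),w-1}.
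\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:no}\eqref{i:n1}]
Suppose that every $K_{\vec g,w}$ is a Laurent polynomial. By Eq.~\eqref{eq:K}, each is divisible by every power of $x+y$, and hence is zero. But $d_{(1,1)}^{1,1}=1$ in $\Hp$, and $d_{(0,0)}^{0,0}=2$ in $\Hn$.
\end{proof}

\begin{lemma}\label{l:tail}
Let $B$ extend $\Hn$, and let $g_2\le0$. For $N\ge\max(0,g_1,w)$,
\begin{equation}\label{eq:tail}
(x+y)^NK_{\vec g,w}=\delta_{w,|\vec g|}\,(x+y)^{N-g_1}(x^{-g_2}+y^{-g_2}).
\end{equation}
Consequently, $(-1)^nd_{\vec g}^{n,w-n}$ and $(-1)^nd_{\vec g}^{w-n,n}$ are polynomial functions of $n\ge1$.
\end{lemma}

\begin{proof}
Let $e_N(j)$ be the coefficient of $x^jy^{N-w-j}$ in the difference of the two sides. The left-hand side is $K_{(g_1-N,g_2),w-N}$, and the index $(g_1-N,g_2)$ is nonpositive. By Proposition~\ref{p:trunc}, the part of depth $(1,1)$ of $\Delta_{\le0}f$ is $f(x,y)+f(y,x)$ for a polynomial $f$ in two variables. As $B$ extends $\Hn$, we get $e_N(j)=0$ for $0\le j\le N-w$.

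We also have $e_{N+1}(j)=e_N(j)+e_N(j-1)$. An induction on $\ell\ge0$, for all admissible $N$ at once, gives $e_N(j)=0$ for $-\ell\le j\le N-w+\ell$. This proves Eq.~\eqref{eq:tail}.

The right-hand side of Eq.~\eqref{eq:tail} has no negative powers of $x$. So
\[
\sum_{i=0}^N\binom Nid_{\vec g}^{n+i,w-n-i}=0\qquad(n\ge1).
\]
This says that the $N$-th difference of $(-1)^nd_{\vec g}^{n,w-n}$ vanishes for $n\ge1$. The same argument applies with $y$ in place of $x$.
\end{proof}

\subsection{Failure of self-duality}

\begin{proof}[Proof of Theorem~\ref{t:no}\eqref{i:n2}]
Suppose that $B=B^\vee$, so that $m_{a,b}^{\vec w}=d_{1-\vec w}^{1-a,1-b}$. Take $\vec g,\vec h\in\Z\times\Z_{\le0}$ and consider Eq.~\eqref{eq:compat} for
\[
(\vec s,\vec t,\vec u,\vec v)=(\vec g,\ \vec h,\ 1-\vec h,\ 1-\vec g).
\]
On its right-hand side, the term with $(\vec a,\vec b,\vec c,\vec e)=(n,1-n,1-n,n)$ is
\[
\big(d_{\vec g}^{n,1-n}\,d_{\vec h}^{1-n,n}\big)^2.
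\]
By Lemma~\ref{l:tail}, this is a polynomial function of $n\ge1$. It vanishes for all large $n$, and hence for $n=1$. Thus $d_{\vec g}^{1,0}d_{\vec h}^{0,1}=0$ for all such $\vec g,\vec h$. So for one of the pairs $(a,b)=(1,0)$ and $(0,1)$, we have
\[
d_{\vec g}^{a,b}=0\qquad\text{for all }\vec g\in\Z\times\Z_{\le0}.
\]

Now consider the coefficient of $[a]\ot[b]$ in $\Delta([b]\cdot[a])$. Since $a+b=1$, it is
\[
\sum_{\vec w\in\Z^2}m_{b,a}^{\vec w}\,d_{\vec w}^{a,b}=\sum_{\vec w\in\Z^2}d_{1-\vec w}^{a,b}\,d_{\vec w}^{a,b}.
\]
This is zero, because one of $\vec w$ and $1-\vec w$ has a nonpositive second entry. But $[a]$ and $[b]$ are primitive, so the same coefficient in $\Delta[b]\cdot\Delta[a]$ is $1$. This contradicts Eq.~\eqref{eq:compat}.
\end{proof}

\begin{remark}
Over $\C$, this proof works if the sums in Definition~\ref{d:formal} are only required to converge absolutely, since a polynomial that tends to zero is zero.
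\end{remark}

\subsection{Nonexistence of a formal antipode}

\begin{proof}[Proof of Theorem~\ref{t:no}\eqref{i:n3}]
Suppose that $B$ extends $\Hn$ and has a formal antipode. Eq.~\eqref{eq:anti} gives $S\one=\one$ and $S[a]=-[a]$. The finiteness of that equation in depth two then gives:
\begin{equation}\label{eq:fin}
\text{for $\vec g,\vec r\in\Z^2$, only finitely many $(a,b)\in\Z^2$ satisfy } d_{\vec g}^{a,b}\,m_{a,b}^{\vec r}\ne0.
\end{equation}
We will deduce that a sum in Eq.~\eqref{eq:compat} has infinitely many nonzero terms.

\smallskip\noindent
{\bf Step 1.} Put $\mu_j(a,b)=m_{a,b}^{(a+b-j,\,j)}$. The Leibniz rule reads
\begin{equation}\label{eq:pascal}
\mu_j(a,b)=\mu_j(a-1,b)+\mu_j(a,b-1).
\end{equation}
Let $a,b,j\le0$. Iterating Eq.~\eqref{eq:pascal} expresses $\mu_j(a,b)$ through structure constants at nonpositive indices. So it has the same value as in $\B^-$. By Eq.~\eqref{eq:minus},
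\begin{equation}\label{eq:init}
\mu_0(a,0)=1,\qquad\mu_j(0,b)=\delta_{j,b}\qquad(a,b,j\le0).
\end{equation}

\smallskip\noindent
{\bf Step 2.} Call $w\in\Z$ {\bf left finite} if, for each $j$, we have $\mu_j(a,w-a)=0$ for $a\ll0$. Call it {\bf right finite} if, for each $j$, we have $\mu_j(w-b,b)=0$ for $b\ll0$. By Eq.~\eqref{eq:pascal}, both properties pass from $w$ to $w+1$.

We claim that if all integers are right finite, then for each $j$ there is an $N$ with
\begin{equation}\label{eq:unif}
\mu_j(a,b)=0\qquad\text{whenever }a+b\le0\text{ and }b\le-N.
\end{equation}
Choose $N$ so that this holds for $a+b=0$. If it holds for $a+b=w$, then by Eq.~\eqref{eq:pascal} the function $f(b)=\mu_j(w-1-b,b)$ satisfies $f(b)=-f(b-1)$ for $b\le-N$. Since $f(b)=0$ for $b\ll0$, it vanishes for all $b\le-N$. The claim follows by descending induction on $w$.

By the same argument, if all integers were left finite, then $\mu_0(a,0)$ would vanish for $a\ll0$, contrary to Eq.~\eqref{eq:init}. So there is $w_0\le0$ such that no $w\le w_0$ is left finite.

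\smallskip\noindent
{\bf Step 3.} Let $w\le w_0$, $k\ge0$ and $\vec g=(w+k,-k)$. If the polynomial $(-1)^nd_{\vec g}^{w-n,n}$ of Lemma~\ref{l:tail} were nonzero, then $w$ would be left finite by \eqref{eq:fin}. So it is zero, and $K_{\vec g,w}$ lies in $\kk[x^{\pm1}][[y]]$. In this ring $x+y$ is invertible, so Eq.~\eqref{eq:tail} gives
\begin{equation}\label{eq:onesided}
K_{\vec g,w}=(x^k+y^k)(x+y)^{-w-k},\qquad\text{expanded in powers of }y/x.
\end{equation}
For even $k>-w$ this series is infinite, because $x+y$ does not divide $x^k+y^k$. Then the polynomial $(-1)^nd_{\vec g}^{n,w-n}$ is nonzero, and $w$ is right finite by \eqref{eq:fin}. This holds for every $w\le w_0$. Hence all integers are right finite, and \eqref{eq:unif} holds.

\smallskip\noindent
{\bf Step 4.} Let $j\le b\le0$. Eqs.~\eqref{eq:pascal}, \eqref{eq:unif} and \eqref{eq:init} give
\[
\mu_j(1,b)=\sum_{c\le b}\mu_j(0,c)=1.
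\]
Take $b=w_0-1$ and $j=-k$, and read off the coefficient of $y^0$ in Eq.~\eqref{eq:onesided}. We obtain
\[
m_{1,\,w_0-1}^{(w_0+k,-k)}=1,\qquad d_{(w_0+k,-k)}^{w_0,\,0}=1\qquad\text{for all }k\ge1-w_0.
\]
So for $(\vec s,\vec t,\vec u,\vec v)=(1,w_0-1,w_0,0)$, the left-hand side of Eq.~\eqref{eq:compat} has infinitely many terms equal to $1$. This is a contradiction.
\end{proof}

\subsection{The extended shuffle product}

\begin{proof}[Proof of the last statement of Theorem~\ref{t:no}]
The product $\sh$ is graded by weight. Indeed, conjugating it by $[\vec s]\mapsto2^{|\vec s|}[\vec s]$ gives a product with the properties in Theorem~\ref{t:known}\eqref{i:k1}, which must be $\sh$ again.

Write $\{u,v\}=u\sh v-v\sh u$ and $z_n=[-n]$. By Theorem~\ref{t:known}\eqref{i:k1},
\[
\kappa:=\{z_0,z_1\}=2[0,-1]-[-1,0]\ne0.
\]
Let $u$ be $[1]$ or $[1,0]$. Then $u$ commutes with $z_0$. So does $Ju$, which is $z_0$ or $z_0\sh z_0$. Applying $J$ to $\{u,z_0\}=0$ gives $\{u,z_1\}=0$. Applying it again gives $\{u,z_2\}=-\{Ju,z_1\}$. Thus
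\begin{equation}\label{eq:comm}
\{[1],z_2\}=-\kappa,\qquad\{[1,0],z_1\}=0,\qquad\{[1,0],z_2\}=-z_0\sh\kappa-\kappa\sh z_0.
\end{equation}

Suppose that $\sh$ and $\Delta$ form a formal bialgebra. Then the $z_n$ are primitive, and hence so is $\kappa$. Let $\sum c_{a,b}[a]\ot[b]$ be the part of depth $(1,1)$ of $\Delta[1,0]$.

Apply $\Delta$ to the second equality in \eqref{eq:comm} and take the part of depth $(2,1)$. This gives
\[
\sum c_{a,b}\{[a],z_1\}\ot[b]=0.
\]
Its part of weight $(-1,1)$ is $c_{0,1}\,\kappa\ot[1]=0$, so $c_{0,1}=0$.

Apply $\Delta$ to the third equality and take the part of depth $(1,2)$. This gives
\[
\sum c_{a,b}[a]\ot\{[b],z_2\}=-2\,z_0\ot\kappa.
\]
By the first equality in \eqref{eq:comm}, its part of weight $(0,-1)$ is $-c_{0,1}\,z_0\ot\kappa=-2\,z_0\ot\kappa$. So $c_{0,1}=2$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AET} S. Akiyama, S. Egami and Y. Tanigawa, Analytic continuation of multiple zeta-functions and their values at non-positive integers, \emph{Acta Arith.} {\bf 98} (2001), 107--116.

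\bibitem{EMS} K. Ebrahimi-Fard, D. Manchon and J. Singer, The Hopf algebra of ($q$)multiple polylogarithms with non-positive arguments, arXiv:1503.02977.

\bibitem{GHXZ1} L. Guo, W. Hu, H. Xiang and B. Zhang, Hopf algebras for the shuffle algebra and fractions from multiple zeta values, arXiv:2401.01372.

\bibitem{GHXZ2} L. Guo, W. Hu, H. Xiang and B. Zhang, Extended shuffle product for multiple zeta values, arXiv:2411.08536.

\bibitem{GXZ} L. Guo, H. Xiang and B. Zhang, A Riemann-type duality of shuffle Hopf algebras related to multiple zeta values, arXiv:2412.20952.

\bibitem{GXZ2} L. Guo, H. Xiang and B. Zhang, Isomorphism between Hopf algebras for multiple zeta values, arXiv:2512.24732.

\bibitem{GXZ3} L. Guo, H. Xiang and B. Zhang, Locality differential Hopf algebras and induced Novikov structures, arXiv:2611.40468.

\bibitem{GX1} L. Guo and B. Xie, Explicit double shuffle relations and a generalization of Euler's decomposition formula, \emph{J. Algebra} {\bf 380} (2013), 46--77.

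\bibitem{GX2} L. Guo and B. Xie, The shuffle relation of fractions from multiple zeta values, \emph{Ramanujan J.} {\bf 25} (2011), 307--317.

\bibitem{Ko} N. Komiyama, On shuffle-type functional relations of desingularized multiple zeta-functions, arXiv:2002.09486.

\bibitem{KS} N. Komiyama and T. Shinohara, Shuffle product for multiple zeta functions, arXiv:2503.03351.

\bibitem{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Xin} G. Xin, A residue theorem for Malcev--Neumann series, \emph{Adv. in Appl. Math.} {\bf 35} (2005), 271--293.

\bibitem{Zh} J. Zhao, Analytic continuation of multiple zeta functions, \emph{Proc. Amer. Math. Soc.} {\bf 128} (2000), 1275--1283.

\end{thebibliography}

\end{document}
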